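# Secure assisted quantum computation with an arbitrary device

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alice would like Bob to run a quantum computation for her without learning her data. Her only quantum hardware is one fixed device, which may prepare, transform, or measure small systems, may be very noisy, and acts on inputs chosen by Bob. We determine when such a device is enough. If there is any game with the device in which quantum memory improves Bob's score, by however little, then Alice can delegate universal quantum computation efficiently, with unconditional privacy, and can verify the answer. If there is no such game, she is no better off than a classical client of an unbounded server. In particular, a finite set of unitary gates suffices precisely when its members cannot be perfectly distinguished in one use.

## 1. Introduction

Childs showed that a client who can prepare $|0\rangle$, store and route qubits, and apply Pauli gates can use an untrusted quantum computer without revealing her data [1]. He asked which other restrictions on the client permit this, and whether she can detect a server who cheats adversarially. Many sufficient resources have since been found. They include preparing single qubits [2], measuring them [3], preparing any two distinct nonorthogonal pure states [4], and applying particular single-qubit gates [5, 6]. Verification is possible with trusted preparations [7, 8], and even with only trusted rotations and bit flips [9].

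On the other hand, there is complexity-theoretic evidence that a classical client cannot delegate universal quantum computation with unconditional privacy, even to an unbounded server [10]. The positive results above treat particular devices, and to our knowledge no necessary and sufficient condition has been given, even for sets of gates. In this paper we give one for every finite device without memory.

We first specify the resources. Alice has a classical computer, private coins, a classical channel to Bob, and a *device*. This is a finite family of completely positive maps $\Lambda_{x,o}$ from a system $\mathsf A$ to a system $\mathsf B$, with $\sum_o\Lambda_{x,o}$ trace preserving for each $x$. Bob supplies $\mathsf A$ and receives $\mathsf B$, while Alice privately chooses the setting $x$ and sees the outcome $o$. Either system may be trivial, so sources and detectors are included. Bob knows the maps but has no access to the environment of the device. All systems are finite dimensional, and logarithms are natural unless a base is shown.

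Any protocol can be divided into *steps*. In a step Alice sends a classical message, the device is used once, and Bob sends a classical reply. (Any of these may be ignored.) A *game* is a protocol with finitely many steps and finite alphabets, at the end of which Alice computes a score in $[0,1]$. Bob is *memoryless* if he keeps only classical data between steps. The device is *inert* if, in every game, the supremum of the expected score is the same for memoryless and unrestricted strategies.

A protocol is *$\delta$-blind* if, for each strategy of Bob, his final state is within $\delta$ in trace norm of a state that does not depend on Alice's input. Our result is the following, where $\lambda$ is a security parameter.

**Theorem.** *Fix a device.*

*(a) If it is not inert, Alice can delegate any Clifford+$T$ circuit with classical input and output and $t$ $T$ gates, using the device $O(t\lambda^4)$ times. The protocol is $t2^{-\lambda}$-blind, its output distribution is within $\sqrt{t2^{-\lambda}}$ of the correct one when Bob is honest, and both parties run in polynomial time. With polynomial overhead, she can also blindly verify the answer to any problem in BQP, with exponentially small error.*

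*(b) If it is inert and its matrix elements are efficiently computable, then any polynomial-time protocol that computes a function with error $\epsilon$ and is $\delta$-blind can be converted to one with a classical polynomial-time Alice. The new protocol has error $\epsilon+2^{-\lambda}$ and is $(\delta+2^{-\lambda})$-blind, although its honest Bob may be inefficient.*

There are related results in other settings. In classical cryptography, the finite noisy devices that yield oblivious transfer have been characterized [11, 12]. The proof in [12] also uses statistical tests and entropy to restrict a cheater. For classical verifiers and computationally bounded provers, tests of noncommutation imply key agreement in suitable parameter ranges [13].

Our protocols rest on a primitive that Bartusek and Khurana call oblivious state preparation [14], and which we call a *hidden phase*. For $\theta\in\mathbb Z_4$, let
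$$|{+_\theta}\rangle=(|0\rangle+i^\theta|1\rangle)/\sqrt2 .$$
In a hidden phase protocol, Alice outputs $\theta$ and Bob outputs a qubit. The *error* is the probability that an honest Bob's qubit would fail a projective test for $|{+_\theta}\rangle$. The *leak* is the supremum of $\|\sigma_0-\sigma_1\|_1$ over all strategies and initial states of Bob. Here $\sigma_y$ is his subnormalized final state, including any reference system, on the event $\theta\bmod 2=y$. Equivalently, the leak bounds the change in the joint state of $y$ and Bob when $y$ is replaced by a fresh coin.

In Sec. 2 we recall how hidden phases give blind computation, and in Sec. 3 we show that constant error and leak are enough. The main work is to obtain such a protocol from an arbitrary device. We make hidden phases from noncommuting states in Sec. 4, find a suitable way to produce those states in Sec. 5, and enforce it against a cheating Bob in Sec. 6. We treat inert devices in Sec. 7, apply the criterion in Sec. 8, and list open questions in Sec. 9.

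## 2. Secure assisted gates

Suppose we have a hidden phase protocol with error $\epsilon$ and leak $\delta$. We use the circuits of [1], with the correction to the $T$ gate performed as in [15].

Let $S=T^2$. If Bob applies a controlled-NOT from a data qubit to $|{+_\theta}\rangle$ and measures the target, obtaining $c$, the effect on the data is
$$S^{(-1)^c\theta}\tag{1}$$
up to a phase. Applied to $|{+_{\theta'}}\rangle$, this circuit adds $\pm\theta$ to $\theta'$, as in [16].

Alice sends her input under a one-time pad. From then on each of Bob's qubits is encrypted by an operator $X^aZ^b$ known to her. Any qubits supplied by Bob start with $a=b=0$. Clifford gates merely update these keys, and she decodes a final measurement by adding $a$. For a $T$ gate we have
$$TX^aZ^b\propto S^aX^aZ^bT .$$
After applying $T$, Bob obtains a fresh hidden phase, performs (1), and reports $c$. Alice sends $u=(\theta+a)\bmod2$, and Bob applies $S^u$. The total power of $S$ is even, so it is a power of $Z$ that she can add to her key.

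The $t$ hidden phase qubits jointly have infidelity at most $t\epsilon$, so the output distribution is within $\sqrt{t\epsilon}$ of the correct one. To prove blindness, replace the messages $u$ by fresh coins, from last to first. When we replace a given message, its $\theta$ has no other effect on what Bob receives. Its key $a$ was fixed before that hidden phase protocol began, so we may regard $a$ as part of the reference system. Each replacement therefore changes Bob's state by at most $\delta$. At the end only the padded input remains, and it is uniform. Thus the protocol is $t\delta$-blind. A universal circuit hides the program as well.

## 3. Improving a hidden phase

We now show that error and leak at most $1/168$ can both be reduced to $2^{-\lambda}$ with $O(\lambda^4)$ runs. We alternate two constructions, as is done for weak oblivious transfer [17]. All runs are sequential.

The first construction takes two runs and adds their phases by (1). The error is at most $2\epsilon$. The new hidden bit is the sum of the old ones, so the new difference operator is $(\Phi_0-\Phi_1)(\sigma_0-\sigma_1)$, where $\Phi_y$ describes the second run on the event that its bit is $y$. Applying the leak bound separately to the positive and negative parts of $\sigma_0-\sigma_1$ shows that the new leak is at most $\delta^2$.

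The second construction takes seven runs and uses the Steane code [18]. Put $y=\theta_1\bmod 2$. Alice announces $u_i=(\theta_i+\theta_1)\bmod2$, and Bob applies $S^{u_i}$ to qubit $i$. Ideally this qubit is now an eigenstate of $O_y$, where $O_0=X$ and $O_1=Y$, with an eigenvalue $(-1)^{d_i}$ known to Alice.

For each of the three weight-four parity checks $\xi$ of the Hamming code, Bob measures and reports $X^\xi$ and $Z^\xi$. Their product is $Y^\xi$, so Alice learns $O_y^\xi$ in either case. Bob then applies a Clifford operation taking $X^{\otimes7}$ and $Y^{\otimes7}$ to $X$ and $Y$ on his output qubit.

The observables $O_y^\xi$ and $O_y^{\otimes7}$ commute with Bob's measurement. Hence their statistics are those obtained by measuring $O_y$ on all seven qubits. That measurement would return $d\oplus e$, where the $e_i$ are independent and each is 1 with probability at most $\epsilon$. Alice knows the syndrome of $e$, so unless $e$ has weight at least two, she finds the parity $D$ of $d\oplus e$. She outputs $y+2D$, and the error is at most $21\epsilon^2$. If the seven hidden bits were fresh coins, the announcements would say nothing about $y$. Replacing them one at a time shows that the leak is at most $7\delta$.

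Together the constructions use 14 runs and give
$$(\epsilon,\delta)\longmapsto(84\epsilon^2,\,7\delta^2).$$
Starting from $1/168$, both quantities are at most $2^{-2^k}$ after $k$ levels. We take $k=\lceil\log_2\lambda\rceil$.

## 4. Hidden phases from noncommuting states

Suppose a procedure leaves Alice with a classical record $V$ and Bob with a state depending on it. Suppose two possible records $v,v'$ correspond to states $\rho,\sigma$ that do not commute. Consider $N$ independent runs, and let $E$ be Bob's total system. We prove the following claim.

**Claim 1.** *For every $\epsilon>0$ there are $N$, a message $M$, and a bit $y$, the last two being functions of $V_1,\dots,V_N$, such that*
$$H(y|ME)\ge\ln2-\epsilon .\tag{2}$$
*Moreover, once Alice announces $M$, Bob can produce a qubit and a reply from which she computes $\theta$, with $\theta\bmod2=y$ and error at most $\epsilon$.*

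The idea is that Bob can turn many copies of two such states into nonorthogonal pure states much more reliably than he can tell them apart.

We first show that for any states $\alpha,\beta$, each with at most $L$ distinct nonzero eigenvalues, some channel takes them to $|{+_0}\rangle$ and $|{+_1}\rangle$ with infidelities summing to at most
$$16L^6F,\qquad F:=\operatorname{Tr}\big[(\alpha^{1/4}\beta^{1/4})^2\big].\tag{3}$$
Write the spectral decompositions as $\alpha=\sum_ip_iP_i$ and $\beta=\sum_jq_jQ_j$. For each pair $i,j$, the number of singular values of $P_iQ_j$ exceeding $1/(2L)$ is at most $(2L)^4\operatorname{Tr}[(P_iQ_j)^2]$. If $p_i\le q_j$, mark the corresponding left singular vectors, which lie in the range of $P_i$. Otherwise mark the right ones, which lie in the range of $Q_j$. The weight marked for this pair is at most
$$(2L)^4\sqrt{p_iq_j}\,\operatorname{Tr}[(P_iQ_j)^2]\le(2L)^4F .$$
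Here we used $p_i^{1/4}P_i\le\alpha^{1/4}$ and $q_j^{1/4}Q_j\le\beta^{1/4}$. The function $\operatorname{Tr}[(AB)^2]=\operatorname{Tr}[(B^{1/2}AB^{1/2})^2]$ is increasing in each positive argument.

Remove the span of the marked vectors from each eigenspace. Let $P$ and $Q$ project onto what remains of the supports of $\alpha$ and $\beta$. These commute with $\alpha$ and $\beta$ respectively, and
$$\operatorname{Tr}\alpha(1-P)+\operatorname{Tr}\beta(1-Q)\le16L^6F .$$
The operator $PQ$ is an array of at most $L\times L$ blocks, each of norm at most $1/(2L)$, so $\|PQ\|\le1/2$.

Choose orthonormal bases of the ranges of $P$ and $Q$ with $\langle u_k|w_l\rangle=c_k\delta_{kl}$ and $0\le c_k\le1/2$. Since $|\langle +_0|{+_1}\rangle|=1/\sqrt2$, there are unit vectors $|e_k\rangle,|f_k\rangle$, lying in mutually orthogonal planes for different $k$, with $\langle e_k|f_k\rangle=c_k/\langle +_0|{+_1}\rangle$. The map
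$$|u_k\rangle\mapsto|{+_0}\rangle|e_k\rangle,\qquad |w_k\rangle\mapsto|{+_1}\rangle|f_k\rangle$$
preserves inner products. Extending it to an isometry and discarding the second factor proves (3).

Now take $\alpha=(\rho\otimes\sigma)^{\otimes n}$ and $\beta=(\sigma\otimes\rho)^{\otimes n}$, and define
$$f=\operatorname{Tr}\rho^{1/2}\sigma^{1/2},\qquad \tilde f=\operatorname{Tr}\big[(\rho^{1/4}\sigma^{1/4})^2\big].$$
Expanding the commutator gives
$$f-\tilde f=\tfrac12\big\|[\rho^{1/4},\sigma^{1/4}]\big\|_2^2>0 .\tag{4}$$
Since $L$ is polynomial in $n$, the bound (3) is $\epsilon_n=\operatorname{poly}(n)\tilde f^{2n}$.

We compare this with the least error in distinguishing $\alpha$ from $\beta$, which is $\eta_n=\frac12-\frac14\|\alpha-\beta\|_1$. The quantum Chernoff lower bound [19] says that the least error in distinguishing equiprobable states $\omega_0^{\otimes n},\omega_1^{\otimes n}$ is at least $(\inf_{0<s<1}\operatorname{Tr}\omega_0^s\omega_1^{1-s})^ne^{-o(n)}$. In our case the trace is
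$$(\operatorname{Tr}\rho^s\sigma^{1-s})(\operatorname{Tr}\rho^{1-s}\sigma^s)\ge f^2$$
by the Cauchy–Schwarz inequality. Thus $\eta_n\ge f^{2n}e^{-o(n)}$, and (4) implies $\epsilon_n/\eta_n\to0$.

The protocol is as follows. Alice groups the runs into consecutive pairs. A pair is *good* if its records are $(v,v')$ or $(v',v)$, and is labeled 0 or 1 accordingly. Given which pairs are good, the labels are independent fair bits. She divides the first $mn$ good pairs into $m$ blocks of $n$, and lets $b_j$ be the first label in block $j$. The message $M$ lists the good pairs and states which labels in each block differ from the first. She sets $y=b_1\oplus\cdots\oplus b_m$. If there are too few good pairs, she sets $y=\theta=0$. The probability $\pi_N$ of this tends to zero as $N$ grows.

By swapping systems within pairs, Bob puts block $j$ in the state $\alpha$ or $\beta$ according to $b_j$. He applies the channel of (3) to each block, adds the phases by (1), and reports the outcomes. Alice outputs $\theta=b_1\pm\cdots\pm b_m$. The error is at most $m\epsilon_n+\pi_N$.

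Given $M$, and provided there are enough good pairs, the difference between Bob's subnormalized states for $y=0$ and $y=1$ is $((\alpha-\beta)/2)^{\otimes m}$, tensored with a fixed state. Hence he can guess $y$ with probability at most $\frac12(1+(1-2\eta_n)^m+\pi_N)$. Conditional entropy is at least minus the logarithm of the guessing probability, so
$$H(y|ME)\ge\ln2-(1-2\eta_n)^m-\pi_N .$$
Set $m=\lceil\kappa/\eta_n\rceil$, so that $(1-2\eta_n)^m\le e^{-2\kappa}$ and $m\epsilon_n\le(\kappa+1)\epsilon_n/\eta_n$. Taking $\kappa$, then $n$, and then $N$ large proves Claim 1.

## 5. The value of quantum memory

Claim 1 assumes that Bob holds the prescribed states. A cheating Bob could feed the device different inputs and learn more. We therefore look for an honest strategy that cannot be made more informative without a visible loss of score.

Suppose the device is not inert. Among games in which unrestricted strategies beat memoryless ones, take one with the fewest steps, say $k$. Clearly $k\ge2$. By continuity we may assume that Alice's probabilities are rational. Call the first $k-1$ steps the *preparation* and the last step the *examination*. Let $\omega$ be the supremum of the score, and let $\omega_0<\omega$ be its memoryless counterpart. Let $\omega'$ be the supremum over strategies that keep only classical data between the preparation and the examination.

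We claim that $\omega'\le\omega_0$. If not, fix a strategy of the last kind with score above $\omega_0$, and call its classical data $w$. Form a game with $k-1$ steps in which Bob appends $w$ to his final reply. Its score is the expected score of the examination, given Alice's record, when the fixed strategy plays it using $w$. Some strategy scores above $\omega_0$ in this shorter game. A memoryless strategy cannot, since it would extend to a memoryless strategy for the original game with the same score. This contradicts the choice of $k$.

For a preparation strategy $s$, let $V\in\mathcal V$ be Alice's record and $E$ Bob's memory. Let $g(s)$ be the best expected score he can then obtain, and put $h(s)=H(V|E)$. Fix $\mu>0$ with $\mu\ln|\mathcal V|<\omega-\omega'$, and let $s_*$ maximize $g-\mu h$.

The maximum is attained. Keeping a purification cannot lower $g$ or raise $h$, so we may take Bob's moves to be isometries, with Alice measuring his classical replies. A move that acts on dimension $D$ and sends a system of dimension $a$ needs a memory of dimension at most $aD$. We are therefore maximizing a continuous function on a compact set.

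Write $g_*=g(s_*)$ and $h_*=h(s_*)$. By optimality, every strategy satisfies
$$h(s)\ge h_*-\frac{g_*-g(s)}{\mu}.\tag{5}$$
Also, since $0\le h\le\ln|\mathcal V|$, we have $g_*\ge\omega-\mu\ln|\mathcal V|>\omega'$. If the states produced by $s_*$ all commuted, Bob could measure in their common eigenbasis and recreate them later, giving $g_*\le\omega'$. Thus two of them do not commute, and Claim 1 applies to $s_*$.

## 6. Keeping Bob honest

Equation (5) lets Alice bound Bob's total uncertainty from below. She must also ensure that enough of this uncertainty concerns the particular bit $y$. She does so by making Bob prove that he is not too uncertain about anything else.

We first describe a classical test of an upper bound on entropy. Frenkel's formula [20], also used to bound entropies in device-independent cryptography [21], states that for positive semidefinite $A,B$,
$$\operatorname{Tr}A(\ln A-\ln B)=\operatorname{Tr}(A-B)+\int_{-\infty}^{\infty}\frac{\operatorname{Tr}[(1-z)A+zB]_-}{|z|(z-1)^2}\,dz .$$
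Here $C=C_+-C_-$ denotes the decomposition into positive and negative parts. When $A\le B$, only $z<0$ contributes, and substituting $r=z/(z-1)$ turns the integral into $\int_0^1\operatorname{Tr}(B-A/r)_+\,dr$.

Suppose Alice holds $U\in\mathcal U$, and Bob's subnormalized states are $\rho_u$, with sum $\rho$. Taking $A=\rho_u$ and $B=\rho$ and summing over $u$, we find
$$H(U|E)=-1+\sum_u\int_0^1\phi_u(r)\,dr,\qquad
\phi_u(r)=\min_{0\le\Pi\le1}\Big[\operatorname{Tr}(1-\Pi)\rho+\frac{\operatorname{Tr}\Pi\rho_u}{r}\Big].\tag{6}$$

The function $\phi_u$ is the optimal cost of a bet. Alice announces uniformly random $u\in\mathcal U$ and $r\in\{0,1/K,\dots,(K-1)/K\}$. Bob may decline, at cost 1. If $r>0$, he may instead bet that $U\ne u$, at cost 0 if he is right and $1/r$ if he is wrong. Alice charges him $C=|\mathcal U|\cdot\text{cost}-1$. With $\phi_u(0)=1$, each $\phi_u$ is nonincreasing and takes values in $[0,1]$. Its left Riemann sum therefore exceeds its integral by an amount between 0 and $1/K$. By (6), for any state and any play,
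$$\mathbb E\,C\ge H(U|E),\tag{7}$$
while optimal play gives $\mathbb E\,C\le H(U|E)+|\mathcal U|/K$.

Now fix $\epsilon$, and take $N,M,y$ from Claim 1. A *session* consists of $N$ runs of the preparation, giving Alice $\mathbf V=(V_1,\dots,V_N)$. To test a session, she chooses one of the following uniformly at random.

1. She conducts the examination for a uniformly random run, obtaining a score $G$, and sets $C_1=N(g_*-G)/\mu$.
2. She applies the entropy test to $U=M$, obtaining a charge $C_2$.
3. She reveals $M$ and $y$ and applies the entropy test to $U=\mathbf V$, obtaining a charge $C_3$.

If she chose test $j$, the *penalty* is $W=\ln2-Nh_*+3C_j$. It takes finitely many values, so $|W|\le W_{\max}$ for some constant.

**Claim 2.** *Let $E$ be Bob's system just after the $N$ runs. For every strategy and initial state,*
$$\ln2-H(y|ME)\le\mathbb E\,W .\tag{8}$$
*For large enough $K$, an honest Bob has $\mathbb E\,W\le2\epsilon$.*

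To prove this, consider the following strategy $s_i$ for a single preparation. Bob uses the real interaction as run $i$ and simulates all the other runs, including Alice and her device. At the end he keeps $E$ and the simulated records $V_{<i}$. Then $h(s_i)=H(V_i|V_{<i}E)$, and $g(s_i)$ is at least his expected score when test 1 selects run $i$. The chain rule and (5) give
$$H(\mathbf V|E)=\sum_ih(s_i)\ge Nh_*-\mathbb E\,C_1 .\tag{9}$$
This holds even if Bob's inputs are entangled or chosen adaptively. Since $M$ and $y$ are functions of $\mathbf V$, we also have
$$H(y|ME)=H(\mathbf V|E)-H(M|E)-H(\mathbf V|MyE).$$
Bounding the first term by (9) and the other two by (7) proves (8).

An honest Bob uses $s_*$ in every run and plays the tests optimally. For him (9) is an equality, and the slack in (7) vanishes as $K$ grows. Equation (2) then gives $\mathbb E\,W\le2\epsilon$, proving Claim 2.

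We can now give the hidden phase protocol. Alice secretly chooses $J$ uniformly from $\{1,\dots,R\}$. She runs and tests sessions $1,\dots,J-1$ in turn. If the total penalty ever exceeds $3\epsilon R$, she stops and outputs a fresh random $\theta$. Otherwise she runs session $J$ and, instead of testing it, announces $M$ and finishes as in Claim 1.

For an honest Bob the penalties are independent. By Kolmogorov's inequality, Alice stops early with probability at most $W_{\max}^2/(\epsilon^2R)$. The error is at most this quantity plus $\epsilon$.

To bound the leak, imagine that Alice tests all $R$ sessions, with the same stopping rule. Let $I_j$ indicate that she reaches session $j$. Let $\ell_j\ge0$ be the left side of (8) for that session, conditioned on her record of the earlier ones. Applying (8) for each such record gives
$$\mathbb E\sum_jI_j\ell_j\le\mathbb E\sum_jI_jW_j\le3\epsilon R+W_{\max},$$
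where the last step follows from the stopping rule.

When $J=j$, the real and imaginary experiments agree through the $N$ runs of session $j$. Pinsker's inequality bounds the conditional leak by $\sqrt{2\ell_j}$, even if Bob is given $J$ and the earlier records. His subsequent reply does not affect $y$, and the leak is zero if Alice stops early. By concavity, the total leak is at most
$$\sqrt{2(3\epsilon+W_{\max}/R)} .$$

Choosing $\epsilon$ small and then $R$ large makes both error and leak smaller than $1/168$. This protocol has constant size, depending only on the device. Alice may round the penalties slightly upward to rational numbers, and Bob may approximate his operations with a finite gate set, without affecting the conclusion. Sections 2 and 3 now give the blind protocol of part (a).

It remains to verify the answer. We use the idea of simulating two provers one after the other under encryption [22, 14]. Grilo [23] showed that every problem in BQP has a one-round protocol with a polynomial-time classical verifier and two entangled provers. For a constant $\Delta>0$, polynomial-time provers sharing EPR pairs make the verifier accept a yes instance with probability at least $\frac12+\Delta$. No provers make it accept a no instance with probability above $\frac12-\Delta$.

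Alice samples the questions $q_1,q_2$, and Bob prepares the EPR pairs. Using Sec. 2, she blindly runs the first prover's circuit on the instance and $q_1$, and decodes an answer $a_1$. Then, with fresh keys, she does the same for the second prover. An honest Bob reproduces the provers' statistics up to exponentially small error.

For a cheating Bob, fix a no instance, and let $\sigma_{a_1|q_1}$ be his subnormalized state after the first computation. By blindness, $\sum_{a_1}\sigma_{a_1|q_1}$ is within $\delta'=t2^{-\lambda}$ of a fixed state. Let $|\Psi\rangle$ purify that state. By Uhlmann's theorem, each sum has a purification within trace distance $\sqrt{\delta'}$ of $|\Psi\rangle$. Some measurement on the purifying system, depending only on $q_1$, produces the decomposition $\sigma_{a_1|q_1}$ from that purification. The second computation amounts to a measurement on Bob's system depending only on $q_2$. Applied to $|\Psi\rangle$, these measurements form a legal two-prover strategy. Thus Alice accepts with probability at most $\frac12-\Delta+\sqrt{\delta'}$.

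This bound holds for any initial state of Bob, so sequential repetition and a majority vote make the error exponentially small. Alice runs the procedure for both the problem and its complement, and reports cheating unless exactly one is accepted. She keeps the verdict private, so blindness is preserved. This completes the proof of part (a).

## 7. Inert devices

Now suppose the device is inert, and consider a protocol that computes a function with error $\epsilon$. Every distribution on inputs of a given length defines a game in which Alice scores 1 for a correct output. In each such game, memoryless strategies come arbitrarily close to scoring at least $1-\epsilon$. These strategies are closed under mixing. By the minimax theorem, one of them has error at most $\epsilon+2^{-\lambda-1}$ on every input.

In each step, this strategy prepares a state of $\mathsf A\mathsf A'$ and then measures $\mathsf B\mathsf A'$. By purification we may take $\mathsf A'$ to be a copy of $\mathsf A$. Every measurement is a mixture of extremal ones, which have at most $(\dim\mathsf B\mathsf A')^2$ nonzero elements. Thus Bob's experiment has constant size, and he can describe an exponentially accurate rational approximation with polynomially many bits.

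In the new protocol he sends this description to Alice. She checks that it specifies a state and a measurement, substituting a fixed experiment if it does not. She computes the joint distribution of her outcome and his for her chosen setting, samples from it, and tells him his outcome. Any attack on this protocol can be imitated in the original one by actually performing the described experiments. With sufficient precision, the approximations add at most $2^{-\lambda-1}$ to the error and to the blindness parameter. This proves part (b).

An inert device also cannot produce a hidden phase with error and leak at most $1/168$. To see this, run such a protocol and write $\theta=y+2d$. In a further step Alice sends a random bit $c$, and Bob must guess $d\oplus cy$. By measuring along the equatorial axis at angle $(-1)^c\pi/4$, an honest Bob succeeds with probability at least $\cos^2(\pi/8)-\sqrt\epsilon>0.77$. A memoryless Bob can compute his answers to both challenges, and their sum is a guess for $y$. If they are correct with probabilities $p_0,p_1$, then $p_0+p_1-1\le(1+\delta)/2$. His score is therefore at most $(3+\delta)/4<0.76$, so the device is not inert.

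## 8. Particular devices

Section 6 used only (5) and the existence of two noncommuting states. We may therefore take the preparation to be a single use with a uniformly random setting, and take the score to be constant. This gives a convenient test: *if some input minimizing $H(V|E)$ leaves Bob with noncommuting states, the device is not inert.* For example, a source is inert precisely when its states commute, since in that case Bob may as well measure them on arrival.

Next, suppose Alice can apply one of the unitary gates $U_1,\dots,U_k$ in dimension $d$, no two of which are proportional. We show that the device is inert if and only if some density matrix $\tau$ satisfies
$$\operatorname{Tr}\tau U_i^\dagger U_j=\delta_{ij}\quad\text{for all }i,j.\tag{10}$$
If (10) holds, a memoryless Bob learns each setting by sending half of a purification of $\tau$. He can then simulate any quantum strategy classically, so the device is inert.

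Conversely, an input purifying $\tau$ gives Bob pure states with Gram matrix $k\Gamma_\tau$, where $(\Gamma_\tau)_{ij}=\operatorname{Tr}(\tau U_i^\dagger U_j)/k$. Hence $H(V|E)=\ln k-H(\Gamma_\tau)$. Suppose (10) has no solution, and that a minimizing $\tau$ gives commuting states. Then two of the states are parallel, so $\Gamma_\tau$ has a null vector supported on two indices. This is not a null vector of $\Gamma_{I/d}$, since the two gates are not proportional. For $\tau'=(1-p)\tau+pI/d$, the formula for the entropy of a mixture gives
$$H(\Gamma_{\tau'})-H(\Gamma_\tau)\ge p\,\big[D(\Gamma_{I/d}\|\Gamma_{\tau'})-\ln k\big].$$
The relative entropy $D$ diverges as $p\to0$, so the right side is positive for small $p$. This contradicts minimality, and the test applies.

Thus Pauli gates alone are inert, while every linearly dependent set of pairwise nonproportional gates suffices. A single nontrivial gate, which Alice either applies or skips, suffices exactly when the convex hull of its eigenvalues omits zero.

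Finally, consider the gates of [1] on two passing qubits: a Pauli operator, optionally followed by a swap. Follow these 32 gates by depolarizing noise of any strength $p<1$. The entropy $H(V|E)$ is convex in $\tau$, because Bob can convert a purification of a mixture into a labeled mixture of purifications. It is also invariant under Pauli conjugation of $\tau$, which only permutes the settings. Hence $\tau=I/4$ is a minimizer. The identity and the swap then give states $(1-p)|\psi\rangle\langle\psi|+pI/16$ whose vectors $|\psi\rangle$ have overlap $1/2$, and these do not commute. So Childs's client needs no quantum memory and no fresh qubits, her gates may fail 99% of the time, and she can still verify Bob's answer.

## 9. Discussion

We have shown that a finite device either supports blind and verifiable universal quantum computation or can be replaced by classical communication. Any advantage that quantum memory gives Bob can be amplified into the full task.

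The generality has a cost. Our security is statistical, whereas that of [1, 2] is perfect, and we have proved it for classical inputs and outputs without using a composable framework. The constant in $O(t\lambda^4)$ depends on the device and may be enormous. We have also assumed that the noise of the device is known and does not leak to Bob, and that an honest Bob's own operations are accurate.

For gate sets, inertness is the semidefinite condition (10). For general devices, we do not know whether it is decidable, or whether a separating game can always be chosen with a bounded number of steps. It would also be interesting to classify devices that keep a quantum memory between uses, and to find the best rate at which a given device can produce hidden phases.
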